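\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Per}{\operatorname{Per}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}{Notation}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A Newton identity in the unicritical polynomials family]
{A Newton identity and value distribution in the unicritical
polynomials family}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For the family $f_\lambda(z)=z^d+\lambda$ of degree $d>1$, we give a short
proof of Okuyama's quantitative equidistribution theorem for the parameters
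$\lambda$ satisfying $f_\lambda^n(0)=0$. A Newton identity for the fixed points
of $f_\lambda^n$ bounds $|f_\lambda^n(0)|$ from below at every parameter,
and the theorem follows by integrating the logarithm of this bound.
The argument also improves the error term $(2\log d)n+O(1)$ to
$n\log(\sqrt{2}\,d)+2d$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $d>1$, and consider the {\itshape unicritical polynomials family}
\begin{gather}
 f(\lambda,z)=f_\lambda(z):=z^d+\lambda,\qquad\lambda\in\bC.\label{eq:family}
\end{gather}
For every $n\in\bN=\{1,2,\ldots\}$, the polynomial
\begin{gather*}
 F_n(\lambda):=f_\lambda^n(0)
\end{gather*}
is monic of degree $d^{n-1}$, and vanishes exactly when the critical point $0$
of $f_\lambda$ is periodic with period dividing $n$. The equidistribution of
these parameters as $n\to\infty$ goes back to Levin \cite{Levin}.
Favre--Rivera-Letelier \cite{FRL} obtained the rate $O(\sqrt{n/d^n})$ for
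$C^1$-test functions, and Gauthier--Vigny \cite[Theorem A]{GV} the rate
$O(n/d^n)$ for $C^2$-test functions. Okuyama \cite{Okuyama} made the leading
coefficient in the latter rate explicit.

Our aim is to give a simpler proof of Okuyama's theorem.

\begin{notation}
We write $\bD$ for the open unit disk, $A$ for the Lebesgue measure on $\bC$,
and $\omega=\rd A/(\pi(1+|\lambda|^2)^2)$ for the Fubini--Study area element,
so that $\omega(\bP^1)=1$. The Dirac measure at $x$ is $\delta_x$, and
$\rd\rd^c\log|\cdot|=\delta_0-\delta_\infty$ on $\bP^1$. Thus $F_n^*\delta_0$
counts the zeros of $F_n$ with multiplicities. As usual,
$\log^+t=\log\max\{1,t\}$ and $\mu$ is the M\"obius function.
\end{notation}

\subsection{Main result}
The {\itshape connectedness locus} $M_f$ is the set of all $\lambda\in\bC$ for
which the sequence $(F_n(\lambda))$ is bounded. Its Green function with pole
$\infty$ and the {\itshape bifurcation current} of $f$ are respectively
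\begin{gather}
 g:=\lim_{n\to\infty}\frac{\log^+|F_n|}{d^{n-1}}\quad\text{on }\bC
 \qquad\text{and}\qquad
 T_f:=\frac{d-1}{d}(\rd\rd^cg+\delta_\infty)\quad\text{on }\bP^1.
 \label{eq:current}
\end{gather}

\begin{mainth}\label{th:main}
Let $f$ be the family \eqref{eq:family}. For every $n\in\bN$ and every
$\phi\in C^2(\bP^1)$,
\begin{multline}
 \left|\int_{\bP^1}\phi\,\rd\bigl((d-1)\cdot F_n^*\delta_0-d^n\cdot T_f\bigr)
 \right|\\
 \le\biggl(\sup_{\bP^1}\biggl|\frac{\rd\rd^c\phi}{\omega}\biggr|\biggr)
 \cdot\bigl(n\log(\sqrt{2}\,d)+2d\bigr).\label{eq:main}
\end{multline}
\end{mainth}

Since $\sqrt{2}\,d<d^2$, this contains \cite[Theorem 1]{Okuyama}, where the last
factor is $(2\log d)n+O(1)$.

Let $\rho(\lambda)$ be the modulus of the multiplier of the attracting cycle of
$f_\lambda$ in $\bC$, and set $\rho(\lambda):=1$ if there is no such cycle.
(Throughout, attracting includes superattracting.) The proof rests on the two
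estimates
\begin{gather}
 |F_n|^{d-1}\ge\frac{\rho}{(2d^2)^n}\quad\text{on }\bC
 \qquad\text{and}\qquad
 \int_{\bC}\Bigl(\log\frac{1}{\rho}\Bigr)\omega\le 2(d-1).\label{eq:two}
\end{gather}
The first comes from comparing one Taylor coefficient, and the second, in which
$n$ does not appear, from Parseval's formula.

The proofs in \cite{GV,Okuyama} start from Przytycki's argument on the recurrence
of critical orbits \cite{Przytycki}, which bounds $|F_n|$ from below only
outside certain hyperbolic components. In \cite{Okuyama}, that bound is made
explicit by Buff's derivative estimate \cite{Buff}, which rests on de Branges's
theorem. It is then propagated by the maximum principle, and the components of a
sublevel set of $|F_n|$ are treated using the simplicity of the zeros of $F_n$
and Selberg's theorem from Nevanlinna theory. None of these steps is needed here,
because the first estimate in \eqref{eq:two} is explicit and holds at every
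parameter. The one substantial theorem that we keep from the background of
\cite{Okuyama} is the classical Douady--Hubbard description of a hyperbolic
component (Theorem \ref{th:DH}).

The idea of bounding an integral over a hyperbolic component by the area of the
component, and then summing, is due to Gauthier--Vigny \cite{GV}. The inequality
we use on a single component is also known; see Hao--Ji
\cite[Proposition 5.1]{HJ}, where a version for proper holomorphic maps is derived
from a theorem of B\l ocki. We include its short proof in the case we need.
Exact sum rules over the periodic points of polynomials are studied, for another
purpose, by Cvitanovi\'e--Hansen--Rolf--Vattay \cite{CHRV}. The one used here
is an instance of Newton's identities, and our contribution is its application
to \eqref{eq:two}.

\subsection{Non-repelling cycles of exact period $n$}\label{sec:exact}
The same estimates give the second theorem of \cite{Okuyama}. We recall the
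standard facts needed to state it (see \cite[\S 4]{Silverman}, \cite{MV}, and
the summary in \cite[\S 1.2]{Okuyama}). The {\itshape dynatomic polynomial}
\begin{gather*}
 \Phi_n^*(\lambda,z):=\prod_{m|n}(f_\lambda^m(z)-z)^{\mu(n/m)}\in\bZ[\lambda,z]
\end{gather*}
is monic in $z$ of degree $\nu(n):=\sum_{m|n}\mu(n/m)d^m$. Each point of exact
period $n$ and multiplier $\neq1$ is a simple zero of $\Phi_n^*(\lambda,\cdot)$,
and any other zero is a fixed point of $f_\lambda^n$ at which
$(f_\lambda^n)'=1$. The {\itshape multiplier polynomial}
$p_n^*\in\bZ[\lambda,w]$ satisfies
\begin{gather}
 p_n^*(\lambda,w)^n=\prod_{z:\,\Phi_n^*(\lambda,z)=0}
 \bigl((f_\lambda^n)'(z)-w\bigr),\label{eq:multiplier}
\end{gather}
the zeros being repeated according to multiplicity. The degree and the leading
coefficient of $p_n^*(\cdot,w)$ do not depend on $w$. Let $\Per_f^*(n,w)$ be the
measure counting the zeros of $p_n^*(\cdot,w)$ with multiplicities, and set
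$\sigma_k(n):=\sum_{m|n}m^k$.

\begin{mainth}\label{th:exact}
Let $f$ be the family \eqref{eq:family}. For every $n\in\bN$ and every
$\phi\in C^2(\bP^1)$,
\begin{multline}
 \left|\int_{\bP^1}\phi\,\rd\bigl(\Per_f^*(n,0)-\nu(n)\cdot T_f\bigr)\right|\\
 \le\biggl(\sup_{\bP^1}\biggl|\frac{\rd\rd^c\phi}{\omega}\biggr|\biggr)
 \cdot\bigl(\sigma_1(n)\log(\sqrt{2}\,d)+2d\,\sigma_0(n)\bigr),\label{eq:exact}
\end{multline}
and moreover, for every $r\in(0,1]$,
\begin{multline}
 \left|\int_{\bP^1}\phi\,\rd\left(\int_0^{2\pi}\Per_f^*(n,re^{i\theta})
 \frac{\rd\theta}{2\pi}-\nu(n)\cdot T_f\right)\right|\\
 \le\biggl(\sup_{\bP^1}\biggl|\frac{\rd\rd^c\phi}{\omega}\biggr|\biggr)
 \cdot\bigl(\sigma_1(n)\log(\sqrt{2}\,d)+2d\,\sigma_0(n)+2d\bigr).
 \label{eq:averaged}
\end{multline}
\end{mainth}

\subsection{Organization of the article}
Section \ref{sec:background} collects the classical facts we use.
Theorem \ref{th:main} is proved in Section \ref{sec:main}, and
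Theorem \ref{th:exact} is deduced in Section \ref{sec:exactproof}.

\section{Background on the family $f$}\label{sec:background}

\subsection{Douady--Hubbard's theorem on hyperbolic components}\label{sec:DH}
Let $H$ be the open set of all $\lambda$ for which $f_\lambda$ has an attracting
cycle in $\bC$. By Fatou's theorem, every attracting or parabolic cycle of
$f_\lambda$ in $\bC$ attracts the critical point $0$
(see \cite[\S\S 8, 10]{Milnor}). Hence $H\subset M_f$, and the attracting cycle is
unique, so that $\rho:\bC\to[0,1]$ is well defined. By definition, the multiplier
of {\itshape every} cycle of $f_\lambda$ in $\bC$ has modulus at least
$\rho(\lambda)$.

\begin{theorem}[{Douady--Hubbard \cite{DH}; for general $d$, see
\cite[\S 4]{EMS}}]\label{th:DH}
Every component $U$ of $H$ is simply connected, and the multiplier of the
attracting cycle is a proper holomorphic map $U\to\bD$ of degree $d-1$ that
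vanishes at exactly one point.
\end{theorem}

This zero has order $d-1$, so the multiplier has a holomorphic $(d-1)$-th root
$U\to\bD$, which is proper of degree one. Its inverse is a conformal isomorphism
$\psi_U:\bD\to U$ satisfying
\begin{gather}
 \rho(\psi_U(w))=|w|^{d-1}\quad\text{on }\bD.\label{eq:uniformization}
\end{gather}

\subsection{The escape radius and the Green function}
Set $R:=2^{1/(d-1)}\in(1,2]$. The next lemma is standard.

\begin{lemma}\label{th:escape}
Let $\lambda\in\bC$ and $n\in\bN$.
\begin{enumerate}
\item[(i)] If $|\lambda|\le R$, then $|f_\lambda'|\le 2d$ at every periodic
point of $f_\lambda$ in $\bC$.
\item[(ii)] If $|\lambda|>R$, then $|F_n(\lambda)|\ge|\lambda|>1$ and
$\lambda\notin M_f$.
\item[(iii)] In both cases,
$(d-1)\bigl|\log^+|F_n(\lambda)|-d^{n-1}g(\lambda)\bigr|\le\log 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|z|>R$ and $|z|\ge|\lambda|$, then $|f_\lambda(z)|\ge(|z|^{d-1}-1)|z|$, where
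$|z|^{d-1}-1>1$. By induction, $|f_\lambda^k(z)|$ then increases to $\infty$ with
$k$. If $|\lambda|\le R$, every periodic point therefore lies in $\{|z|\le R\}$,
where $|f_\lambda'|\le dR^{d-1}=2d$. This gives (i), and taking $z=\lambda$
gives (ii).

For every $k\in\bN$, the relation $F_{k+1}=F_k^d+\lambda$ yields
\begin{gather*}
 \bigl|\log^+|F_{k+1}(\lambda)|-d\log^+|F_k(\lambda)|\bigr|\le\log 3.
\end{gather*}
Indeed, this is the triangle inequality if $|\lambda|\le 2$, and otherwise follows
from (ii), which gives $|F_{k+1}/F_k^d-1|\le|\lambda|^{1-d}\le 1/2$. Multiplying
by $d^{n-1-k}$ and summing over $k\ge n$, we obtain (iii).
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We begin with the two estimates in \eqref{eq:two}.

\begin{lemma}\label{th:pointwise}
For every $n\in\bN$ and every $\lambda\in\bC$,
\begin{gather*}
 \rho(\lambda)\le(2d^2)^n|F_n(\lambda)|^{d-1}.
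\end{gather*}
\end{lemma}

\begin{proof}
Set $a:=F_n(\lambda)$. If $a=0$, then $\rho(\lambda)=0$, and if $|\lambda|>R$,
then $|a|>1$ by Lemma \ref{th:escape}(ii). So we assume that $a\neq 0$ and
$|\lambda|\le R$.

Let $z_1,\ldots,z_{d^n}$ be the zeros of $P(z):=f_\lambda^n(z)-z$, listed with
multiplicities. None of them is $0$. Since $f_\lambda^n(z)$ is a polynomial in
$z^d$, we have $P(z)=a-z+O(z^d)$, and hence
\begin{gather*}
 \sum_{j=1}^{d^n}\frac{1}{z_j-z}=-\frac{P'(z)}{P(z)}=\frac{1}{a-z}+O(z^{d-1})
 \quad\text{as }z\to 0.
\end{gather*}
Comparing the coefficients of $z^{d-2}$ gives the Newton identity
\begin{gather}
 \sum_{j=1}^{d^n}\frac{1}{z_j^{d-1}}=\frac{1}{a^{d-1}}.\label{eq:Newton}
\end{gather}
In particular, $|z_j|^{d-1}\le d^n|a|^{d-1}$ for some $j$. Let $p\le n$ be the
exact period of this $z_j$. By the chain rule and Lemma \ref{th:escape}(i),
\begin{equation*}
 \rho(\lambda)\le|(f_\lambda^p)'(z_j)|\le d|z_j|^{d-1}(2d)^{p-1}
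 \le(2d)^nd^n|a|^{d-1}.\qedhere
\end{equation*}
\end{proof}

Set $h:=\log(1/\rho):\bC\to[0,+\infty]$. It vanishes outside $H$.

\begin{lemma}\label{th:integral}
$\int_{\bC}h\,\omega\le 2(d-1)$.
\end{lemma}

\begin{proof}
Let $U$ be a component of $H$, and write $\psi_U(w)=\sum_{k\ge 0}b_kw^k$.
By \eqref{eq:uniformization}, Parseval's formula, and
$\int_0^1r^{2k-1}\log(1/r)\,\rd r=1/(4k^2)$,
\begin{align*}
 \frac{1}{d-1}\int_Uh\,\rd A
 &=\int_{\bD}|\psi_U'(w)|^2\log\frac{1}{|w|}\,\rd A(w)\\
 &=\frac{\pi}{2}\sum_{k\ge 1}|b_k|^2
 \le\frac{\pi}{2}\sum_{k\ge 1}k|b_k|^2=\frac{A(U)}{2}.
\end{align*}
The components $U$ are disjoint and lie in $M_f\subset\{|\lambda|\le 2\}$, so
their areas add up to at most $4\pi$. Since $\omega\le\rd A/\pi$, the lemma
follows.
\end{proof}

Now fix $n\in\bN$, and set
\begin{gather*}
 u_n:=(d-1)\bigl(\log|F_n|-d^{n-1}g\bigr)\quad\text{and}\quad
 t_n:=n\log(\sqrt{2}\,d).
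\end{gather*}
Lemma \ref{th:pointwise} gives $0\le(d-1)\log^+(1/|F_n|)\le 2t_n+h$. Since
$\log|F_n|=\log^+|F_n|-\log^+(1/|F_n|)$, this and Lemma \ref{th:escape}(iii) yield
\begin{gather}
 -2t_n-h-\log 3\le u_n\le\log 3\quad\text{on }\bC.\label{eq:sandwich}
\end{gather}
Hence $|u_n+t_n|\le t_n+h+\log 3$, and by Lemma \ref{th:integral},
\begin{gather*}
 \int_{\bP^1}|u_n+t_n|\,\omega\le t_n+2(d-1)+\log 3\le t_n+2d.
\end{gather*}
By \eqref{eq:current} and $\deg F_n=d^{n-1}$, we have
$\rd\rd^c(u_n+t_n)=(d-1)\cdot F_n^*\delta_0-d^n\cdot T_f$ on $\bP^1$, the masses
at $\infty$ cancelling. So the left hand side of \eqref{eq:main} equals
\begin{gather*}
 \left|\int_{\bP^1}(u_n+t_n)\,\rd\rd^c\phi\right|
 \le\biggl(\sup_{\bP^1}\biggl|\frac{\rd\rd^c\phi}{\omega}\biggr|\biggr)
 \cdot(t_n+2d).
\end{gather*}
This proves Theorem \ref{th:main}.\qed

\begin{remark}
Okuyama deduces his theorem from an $L^1(\omega)$ estimate of $u_n$ itself
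\cite[(1.2)]{Okuyama}. We did not need that estimate, but it follows from
\eqref{eq:sandwich} and P\'olya's inequality, which states that
$A(\{|Q|\le 1\})\le\pi$ for every non-constant monic polynomial $Q$
(see \cite{Lubinsky}). Indeed, set $E:=\{|F_n|\le 1\}$. The density of $\omega$
is at least $1/(4\pi)$ on $\bD$ and at most $1/(4\pi)$ elsewhere, so
$\omega(E)-\omega(\bD)\le(A(E)-A(\bD))/(4\pi)\le 0$, that is, $\omega(E)\le 1/2$.
We have $|u_n|\le 2t_n+h+\log 3$ on $E$ by \eqref{eq:sandwich}, and
$|u_n|\le\log 3$ off $E$ by Lemma \ref{th:escape}(iii). Therefore
\begin{gather*}
 \int_{\bP^1}\bigl|\log|F_n|-d^{n-1}g\bigr|\,\omega
 \le\frac{n\log(\sqrt{2}\,d)+2d}{d-1}.
\end{gather*}
It is asked in \cite[\S 1.1]{Okuyama} whether the estimate with the coefficient
$(2\log d)/(d-1)$ of $n$ is best possible. The above shows that this coefficient
is not optimal for any $d>1$. We make no claim about the optimal order in $n$.
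\end{remark}

\section{Proof of Theorem \ref{th:exact}}\label{sec:exactproof}

\subsection{Proof of \eqref{eq:exact}}
If $\lambda\notin M_f$, then $f_\lambda$ has no parabolic cycle, so the zeros of
$\Phi_n^*(\lambda,\cdot)$ are simple and are permuted by $f_\lambda$. For such
$\lambda$, \eqref{eq:multiplier} and the chain rule give
\begin{gather*}
 p_n^*(\lambda,0)^n=\prod_{z:\,\Phi_n^*(\lambda,z)=0}(d\cdot z^{d-1})^n
 =d^{n\nu(n)}\bigl((-1)^{\nu(n)}\Phi_n^*(\lambda,0)\bigr)^{n(d-1)}.
\end{gather*}
Both ends are polynomials in $\lambda$, so they agree on $\bC$. Since
$\Phi_n^*(\cdot,0)=\prod_{m|n}F_m^{\mu(n/m)}$, we obtain, as in
\cite[\S 4]{Okuyama},
\begin{gather*}
 \Per_f^*(n,0)-\nu(n)\cdot T_f
 =\sum_{m|n}\mu\Bigl(\frac{n}{m}\Bigr)
 \bigl((d-1)\cdot F_m^*\delta_0-d^m\cdot T_f\bigr).
\end{gather*}
Applying Theorem \ref{th:main} to each term gives \eqref{eq:exact}.\qed

\subsection{Proof of \eqref{eq:averaged}}
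Fix $r\in(0,1]$. Off the finitely many zeros of $p_n^*(\cdot,0)$,
\eqref{eq:multiplier} and Jensen's formula give
\begin{gather*}
 v(\lambda):=\int_0^{2\pi}
 \log\biggl|\frac{p_n^*(\lambda,re^{i\theta})}{p_n^*(\lambda,0)}\biggr|
 \frac{\rd\theta}{2\pi}
 =\frac{1}{n}\sum_{z:\,\Phi_n^*(\lambda,z)=0}
 \log^+\frac{r}{|(f_\lambda^n)'(z)|}.
\end{gather*}
Only the $n$ points of an attracting cycle of exact period $n$ can contribute to
the sum, and each of them is counted once. Hence $0\le v\le h$, and
$\int_{\bP^1}|v|\,\omega\le 2d$ by Lemma \ref{th:integral}.

The degree and the leading coefficient of $p_n^*(\cdot,w)$ are independent of $w$,
so its zeros stay bounded for $|w|\le 1$, and the functions
$\log|p_n^*(\cdot,w)|$, $|w|\le 1$, are bounded in $L^1(\omega)$.
By Fubini's theorem,
\begin{gather*}
 \rd\rd^cv=\int_0^{2\pi}\Per_f^*(n,re^{i\theta})\frac{\rd\theta}{2\pi}
 -\Per_f^*(n,0)\quad\text{on }\bP^1.
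\end{gather*}
The integral of $\phi$ against this measure equals $\int_{\bP^1}v\,\rd\rd^c\phi$,
whose modulus is at most $2d\cdot\sup_{\bP^1}|(\rd\rd^c\phi)/\omega|$.
Adding this to \eqref{eq:exact} gives \eqref{eq:averaged}.\qed

\end{document}
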